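\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Growth Constant of Nondegenerate Unit Disk Graphs\\ via Zonotope Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exponential growth rate of the number of labeled unit ball graphs in $\R^d$, $d\ge2$, that admit a nondegenerate realization. This is a realization of bounded diameter in which only linearly many of the distances between the $n$ points lie within $1/n$ of the threshold. McDiarmid and M\"uller showed that there are $n^{2n}e^{O(n)}$ labeled unit disk graphs and conjectured that the exponential factor has the form $(\alpha+o(1))^n$. We prove the corresponding statement for nondegenerate realizations in every dimension $d\ge2$, and identify the logarithm of the constant as a constrained supremum of differential entropies. We also show that, for large $n$, the number of all labeled unit disk graphs lies between $0.3^nn^{2n}$ and $O(n^{2n})$. The conjecture for the unrestricted count remains open. The main step is a large deviations estimate which shows that, at almost all configurations, the Jacobian of any set of almost tight distance constraints has almost full rank.
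\end{abstract}

\section{Introduction}

A unit ball graph joins two of $n$ points in $\R^d$ whenever their distance is at most one. For $d=2$ these are the unit disk graphs, a standard model for the connectivity of wireless networks. The logarithm of the number $u_n$ of labeled unit ball graphs is the amount of information needed to describe such a network. For $d=1$, generating functions for this number are available~\cite{hanlon}. For $d\ge2$ much less is known. One reason is that a realization may require exponentially many digits~\cite{mm-int}.

Warren's bound on sign patterns of polynomials~\cite{warren} gives $u_n\le n^{dn}e^{O(n)}$. In the plane it reads $u_n\le(4e^2)^nn^{2n}$. McDiarmid and M\"uller~\cite{mm} proved a lower bound of the same form for $d=2$, and conjectured that
\begin{equation}\label{eq:conj}
u_n=(\alpha+o(1))^n\,n^{2n}
\end{equation}
for a constant $\alpha$. Sauermann~\cite{sauermann} obtained $u_n=n^{(d+o(1))n}$ in every dimension, as a case of a general theorem on algebraically defined graph classes. The upper and lower bounds in these works come from different arguments and differ by at least an exponential factor.

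The main contribution of this paper is a pair of bounds that agree on the exponential scale. They apply to the graphs that have a realization of bounded diameter with $O(n)$ distances in $[1-1/n,1+1/n]$. We prove that the number of these graphs has a growth constant $\alpha_d$, and we give a variational formula for it. We do not prove~\eqref{eq:conj} itself, because we cannot exclude that the remaining graphs are exponentially more numerous. For the unrestricted count in the plane, we confine all limit points of $(u_n/n^{2n})^{1/n}$ to the interval $(0.3,1]$.

On the technical side, we count the cells into which the hypersurfaces $|x_i-x_j|=1$ cut the configuration space. For a stationary Poisson hyperplane process, the density of cells is the volume of an associated zonoid, a result that goes back to Matheron~\cite{matheron,sw}. Our arrangement is curved and deterministic. Many of its hypersurfaces could almost meet in one point, and their curvature could then create cells that a linear approximation misses. We show that such coincidences are superexponentially rare. The proof uses the decay of the Fourier transform of the sphere, and is in the spirit of the low-complexity condition in nonlinear large deviations~\cite{cd}. Shattering inequalities then reduce the count to a sum of Jacobian determinants.

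\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Boldface letters denote configurations $\bx=(x_1,\dots,x_n)\in\R^{dn}$. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\sigma$ is the surface measure on the unit sphere in $\R^d$. Cubes are axis-parallel, and $\vol$ is Lebesgue measure in the relevant space or subspace. Logarithms are natural, and $h(p)=-\int p\log p$. A set $G$ of pairs from $[n]$ is also viewed as a graph. Statements are made for all sufficiently large $n$. Constants $c,C$ and those implied by $O(\cdot)$ do not depend on $n$, but may depend on parameters fixed earlier. The exception is $O(\eps)$, whose constant depends on $d$ only. The sets of configurations that we project or make selections from are semialgebraic, so that no questions of measurability arise.

\section{Model}\label{sec:model}

Fix $d\ge2$. For a pair $e=\{i,j\}$, let $F_e(\bx)=|x_i-x_j|-1$. The configuration $\bx$ \emph{realizes} the graph $\{e:F_e(\bx)\le0\}$ on $[n]$. The pairs that are close to the threshold form the sets
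\[
T_t(\bx)=\{e:|F_e(\bx)|\le t/n\},\qquad t>0.
\]
We call $\bx$ \emph{$K$-nondegenerate} if its points lie in a cube of side $K$ and $|T_1(\bx)|\le Kn$. Let $u_n(K)$ be the number of graphs on $[n]$ that have a $K$-nondegenerate realization.

For a set $G$ of pairs, let $F_G=(F_e)_{e\in G}$, and let $R_G(\bx)$ be its $|G|\times dn$ Jacobian matrix. Row $\{i,j\}$ has the unit vector $\omega_{ij}=(x_i-x_j)/|x_i-x_j|$ in block $i$, the vector $-\omega_{ij}$ in block $j$, and zeros elsewhere. If $G$ has maximum degree at most $D$, then $\|R_G\|\le\sqrt{2D}$. If, in addition, its lengths are close to one and $\|\bx'-\bx\|_\infty\le a$ is small, then
\begin{equation}\label{eq:taylor}
\|R_G(\bx')-R_G(\bx)\|=O(a\sqrt D),\qquad
F_e(\bx')=F_e(\bx)+R_e(\bx)(\bx'-\bx)+O(a^2),\quad e\in G,
\end{equation}
and each row changes by $O(a)$.

\section{Intuitive Analysis}\label{sec:intuition}

The calculation in this section is heuristic. Its purpose is to explain the formula in Section~\ref{sec:main}.

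In a generic hyperplane arrangement, every bounded cell has one lowest vertex, so cells and vertices are about equally numerous. A vertex of our arrangement solves $F_G(\bx)=0$ for a set $G$ of $dn$ pairs. Suppose that the number of solutions is insensitive to the right-hand side. We may then average the right-hand side over $[-\eta,\eta]^G$ and change variables. This predicts
\[
\int\sum_{G}(2\eta)^{-dn}\,|\det R_G(\bx)|\;\mathbf 1\{\|F_G(\bx)\|_\infty\le\eta\}\,d\bx
\]
cells. The integrand is $n^{dn}$ times the volume of the zonotope of all $\by\in\R^{dn}$ of the form
\begin{equation}\label{eq:zon}
y_i=\frac1n\sum_{j\ne i}k_\eta(x_i-x_j)\,s_{ij}\,\omega_{ij},\qquad s_{ij}=s_{ji}\in[-\tfrac12,\tfrac12].
\end{equation}
Here and below, $k_\eta(v)=(2\eta)^{-1}\mathbf 1\{||v|-1|\le\eta\}$.

The count should therefore be $n^{dn}$ times the volume of a set of pairs $(\bx,\by)$. Membership in this set depends only on the empirical distribution of the points $(x_i,y_i)$, and the volume of the pairs with empirical distribution close to $p$ is about $e^{nh(p)}$. We thus expect the growth constant to be the largest value of $e^{h(p)}$ that is compatible with~\eqref{eq:zon}.

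\section{The Growth Constant}\label{sec:main}

We express~\eqref{eq:zon} through support functions. Let $\mathcal P_K$ be the set of bounded, compactly supported probability densities $p(x,y)$ on $\R^d\times\R^d$ whose $x$-marginal is supported in a cube of side $K$. For measurable $U:\R^{2d}\to[-1,1]^d$, let
\[
\Phi(p,U)=\frac14\int\big|\ip{\omega}{U(x,y)-U(x-\omega,y')}\big|\,p(x,y)\,p(x-\omega,y')\,d\sigma(\omega)\,dx\,dy\,dy'.
\]
Define
\begin{equation}\label{eq:alpha}
\begin{gathered}
\Delta(p)=\sup_U\Big\{\int\ip{y}{U}\,p-\Phi(p,U)\Big\},\qquad
\Lambda(K,\kappa)=\sup\{h(p):p\in\mathcal P_K,\ \Delta(p)<\kappa\},\\
\log\alpha_d=\sup_{K\ge1}\ \inf_{\kappa>0}\ \Lambda(K,\kappa).
\end{gathered}
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
For every $d\ge2$,
\[
\lim_{K\to\infty}\liminf_{n\to\infty}\Big(\frac{u_n(K)}{n^{dn}}\Big)^{1/n}
=\lim_{K\to\infty}\limsup_{n\to\infty}\Big(\frac{u_n(K)}{n^{dn}}\Big)^{1/n}=\alpha_d .
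\]
\end{thm}

\begin{rem}
Since $u_n(K)$ is nondecreasing in $K$, it follows that $u_n(K_n)=(\alpha_d+o(1))^nn^{dn}$ whenever $K_n\to\infty$ sufficiently slowly.
\end{rem}

\begin{rem}
The upper bound is proved in Section~\ref{sec:ub} and the lower bound in Section~\ref{sec:lb}. The restriction to nondegenerate realizations is needed only for the upper bound.
\end{rem}

\subsection{Consequences for the unrestricted count}

Because $u_n\ge u_n(K)$, Theorem~\ref{thm:main} gives $u_n\ge(\alpha_d-o(1))^nn^{dn}$. The next result, proved in Appendix~\ref{app:bounds}, makes this explicit and adds an upper bound.

\begin{thm}\label{thm:bounds}
For every $d\ge2$, we have $\alpha_d>0$ and $u_n=O\big((2/d!)^nn^{dn}\big)$. Moreover, $\alpha_2>0.3$. In particular, the number of all labeled unit disk graphs satisfies $0.3^nn^{2n}\le u_n=O(n^{2n})$ for large $n$.
\end{thm}

\subsection{What nondegeneracy excludes}

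If the points are drawn independently from a bounded density on a cube, then $\E|T_1(\bx)|=O(n)$. The configuration is then $K$-nondegenerate with probability $1-O(1/K)$. The condition does not limit the precision of a realization, since up to $Kn$ distances may be arbitrarily close to one. It does exclude configurations of unbounded diameter, and configurations such as two clusters of linear size and diameter $1/n$ at distance one from each other. The conjecture~\eqref{eq:conj} would follow, with $\alpha=\alpha_2$, if such configurations were shown not to raise the exponential rate.

\section{Proof of the Upper Bound}\label{sec:ub}

We first collect the tools that are needed for both bounds. The proof then has three parts, which pass from graphs to sets of tight constraints, from these to a zonotope volume, and from the volume to an entropy.

\subsection{Tools}

Given $\kappa\in(0,1)$, put
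\[
\rho=\frac1{\kappa n},\qquad Q=[-\rho/2,\rho/2]^{dn},\qquad L=\frac{2\sqrt d}{\kappa}+1 .
\]
A pair outside $T_L(\bx)$ satisfies $|F_e|>1/n$ throughout $\bx+2Q$, and hence has constant sign there. We use the following terms for a set $G$ of pairs at a configuration $\bx$.
\begin{itemize}
\item $G$ is \emph{active} if $F_G(\bx)$ is within Euclidean distance $n^{-5/4}$ of $R_G(\bx)Q$.
\item $G$ is \emph{$\tau$-stable} if $|R_G(\bx)^{\mathsf T}s|\ge\tau|s|$ for all $s\in\R^G$.
\item The \emph{$\tau$-corank} of $G$ is $|G|$ minus the number of singular values of $R_G(\bx)$ that are at least $\tau$.
\end{itemize}
The first two properties pass to subsets of $G$. We also use four standard facts.

\emph{Covering.} The $\ell^1$-ball of radius $aN$ in $\R^N$, and hence the Euclidean ball of radius $a\sqrt N$, can be covered by $e^{\varphi(a)N}$ unit cubes, where $\varphi(a)\to0$ as $a\to0$. This follows by rounding to the nearest lattice point.

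\emph{Sign patterns} \cite{warren}, \cite[Th.~6.2.1]{matousek}. A list of $m$ quadratic polynomials on $\R^N$ has at most $(C(1+m/N))^N$ sign patterns, with $C$ absolute.

\emph{Shattering} \cite{pajor,br}. A family $\mathcal F$ of subsets of a finite set $E$ \emph{shatters} $G\subseteq E$ if every subset of $G$ is the intersection of $G$ with a member of $\mathcal F$. It \emph{strongly shatters} $G$ if these members can be chosen to agree outside $G$. The number of strongly shattered sets is at most $|\mathcal F|$, and the number of shattered sets is at least $|\mathcal F|$.

\emph{Zonotopes} \cite{shephard}. The volume of a sum of segments in $\R^N$ is the sum of the absolute determinants of all sets of $N$ generators. Given $\eta>0$ and a set $E$ of pairs, define
\[
Z_E(\bx)=\frac1{2\eta n}R_E(\bx)^{\mathsf T}[-\tfrac12,\tfrac12]^E+[-\tfrac\kappa2,\tfrac\kappa2]^{dn},\qquad
w_G(\bx)=\frac{\vol(R_G(\bx)Q)}{(2\eta)^{|G|}},
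\]
with $w_\emptyset=1$. Applying the volume formula to $Z_E(\bx)$ and to each $R_G(\bx)Q$ gives
\begin{equation}\label{eq:zonvol}
\sum_{G\subseteq E}w_G(\bx)=(\rho n)^{dn}\vol Z_E(\bx).
\end{equation}

\begin{lem}\label{lem:lin}
Let $R=R_G(\bx_0)$.
\begin{enumerate}
\item[(i)] Let $0<\gamma<1/2$. If $G$ has $\tau$-corank at most $\gamma n$, then it contains a $(\gamma\tau/2)$-stable set $G'$ with $|G\setminus G'|\le4d\gamma n$.
\item[(ii)] If $G$ is $\tau$-stable and $a/\tau$ is small in terms of $\eps$, then $\vol(RQ+[-a\rho,a\rho]^G)\le e^{\eps n}\vol(RQ)$.
\item[(iii)] Let $G$ be $\tau$-stable. Let $R^+$ be the pseudoinverse of $R$, let $P$ be the orthogonal projection onto $\ker R$, and let $J=\det(RR^{\mathsf T})^{1/2}$. Suppose that $\|R_G(\bx)-R\|\le a\tau$ on a convex set, where $a\le1/2$. Then $\bx\mapsto(F_G(\bx),P\bx)$ is injective on that set, and its absolute Jacobian determinant lies between $(1-a)^{dn}J$ and $(1+a)^{dn}J$.
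\end{enumerate}
\end{lem}

\begin{IEEEproof}
(i) Let $r\le dn$ be the number of singular values that are at least $\tau$. If $r<\gamma n$, take $G'=\emptyset$. Otherwise $|G|\le2r$, and $RR^{\mathsf T}\succeq\tau^2\Pi$ for an orthogonal projection $\Pi$ of rank $r$ on $\R^G$. By the restricted invertibility theorem of~\cite{ss}, such a projection has a principal submatrix of order at least $\lfloor(1-\gamma)^2r\rfloor$ whose eigenvalues are all at least $\gamma^2r/|G|$. Let $G'$ be its index set.

(ii) The cube $[-a\rho,a\rho]^G$ lies in the image under $R$ of the ball of radius $a\rho\sqrt{dn}/\tau$. For any fixed $b>0$ and small $a/\tau$, this ball is covered by $e^{\eps n/2}$ translates of $bQ$. Choose $b$ with $(1+b)^d\le e^{\eps/2}$.

(iii) The derivative of $\Psi(\bx)=R^+F_G(\bx)+P\bx$ is within $a$ of the identity, and $R^+$ divides volumes by $J$.
\end{IEEEproof}

\begin{lem}\label{lem:smooth}
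Let $\chi$ be a continuous function on the unit sphere. As $\eta\to0$, convolution with $\chi(v/|v|)k_\eta(v)$ converges to convolution with $\chi\sigma$ in the operator norm on $L^2(\R^d)$.
\end{lem}

\begin{IEEEproof}
The Fourier transform $m$ of $\chi\sigma$ is continuous. Since $d\ge2$, it vanishes at infinity; see~\cite[Ch.~VIII]{stein} for smooth $\chi$, and approximate uniformly. The multiplier of the first operator is the average of $r^{d-1}m(r\xi)$ over $|r-1|\le\eta$, and therefore converges uniformly to $m(\xi)$.
\end{IEEEproof}

The next lemma is the main technical step. Call $V\subseteq[n]$ \emph{$M$-sparse} at $\bx$ if every cube of side $a\ge n^{-1/(2d)}$ contains at most $Mna^d$ of the points $x_i$, $i\in V$.

\begin{lem}\label{lem:typ}
Fix a cube $\Omega\subset\R^d$ of side at least one, and numbers $L\ge1$ and $A,\gamma>0$. There are $D$ and $M$ such that, for every $\gamma'>0$, there is $\tau>0$ with the following property. Every $\bx\in\Omega^n$ outside a set of volume $e^{-An}$ admits sets $V,W\subseteq[n]$, with $V\cup W=[n]$ and $|W|\le\gamma n$, such that
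\begin{enumerate}
\item[(a)] every pair in $T_L(\bx)$ lies inside $V$ or inside $W$;
\item[(b)] the set $E(\bx)$ of pairs in $T_L(\bx)$ that lie inside $V$ has maximum degree at most $D$;
\item[(c)] $V$ is $M$-sparse;
\item[(d)] if $G\subseteq E(\bx)$ and $\|F_G(\bz)\|_\infty\le\tau/n$ for some $\bz$ with $\|\bz-\bx\|_\infty\le L/n$, then $G$ has $\tau$-corank at most $\gamma'n$ at $\bx$.
\end{enumerate}
\end{lem}

We call such $\bx$ \emph{typical}. The proof is given in Appendix~\ref{app:typ}.

\subsection{First part: From graphs to active sets}

Fix $K\ge1$ and $\kappa,\eps\in(0,1)$, and let $\Lambda=\Lambda(K+2,3d\kappa)$. We have $\Lambda>-\infty$, because densities supported on small values of $y$ have small $\Delta(p)$. We will show that
\begin{equation}\label{eq:ubgoal}
u_n(K)\le n^{dn}e^{n(\Lambda+O(\eps))}.
\end{equation}
Letting $\eps\to0$ and then $\kappa\to0$ gives the upper bound in Theorem~\ref{thm:main}.

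Translate all $K$-nondegenerate realizations into a fixed cube of side $K$, and let $\Omega$ be the concentric cube of side $K+1$. Let $N(\bx)$ be the number of graphs that have such a realization in $\bx+Q$. Then
\begin{equation}\label{eq:avg}
u_n(K)\le\rho^{-dn}\int_{\Omega^n}N(\bx)\,d\bx .
\end{equation}
These graphs induce at most
\begin{equation}\label{eq:warren}
\big(CL(1+Kn/w)\big)^{dw}
\end{equation}
different graphs on a given set of $w$ vertices. To see this, divide the projection of $\bx+Q$ on these vertices into at most $L^{dw}$ cubes of side at most $1/(2\sqrt d\,n)$. In a cube that contains the projection of a $K$-nondegenerate configuration, at most $Kn$ pairs change sign, and the bound on sign patterns applies.

In particular, $N(\bx)\le C^n$. We can therefore choose $A$ in Lemma~\ref{lem:typ} so large that atypical configurations contribute at most $n^{dn}e^{n\Lambda}$ to~\eqref{eq:avg}. Choose $\gamma$ so small that~\eqref{eq:warren} is at most $e^{\eps n}$ for $w\le\gamma n$, and that there are at most $e^{\eps n}$ possible sets $V$. This determines $D$ and $M$. Then choose $\gamma'$ so small that a set of $Dn$ elements has at most $e^{\eps n}$ subsets of size at most $4d\gamma'n$. This determines $\tau$.

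Let $\bx$ be typical, and let $\mathcal F$ be the family of intersections with $E(\bx)$ of the graphs counted by $N(\bx)$. By (a) and~\eqref{eq:warren}, $N(\bx)\le e^{\eps n}|\mathcal F|$. Suppose that $\mathcal F$ shatters $G$. By~\eqref{eq:taylor}, the compact convex set
\[
F_G(\bx)+R_G(\bx)Q+[-Cn^{-2},Cn^{-2}]^G
\]
meets every closed orthant. It cannot be strictly separated from the origin, and so it contains the origin. Hence $G$ is active, and $\|F_G(\bz)\|_\infty=O(n^{-2})$ for some $\bz\in\bx+Q$. By (d) and Lemma~\ref{lem:lin}(i), deleting at most $4d\gamma'n$ pairs makes $G$ $\tau_1$-stable, where $\tau_1=\gamma'\tau/2$. The shattering inequality now gives
\[
N(\bx)\le e^{2\eps n}\,\#\{G\subseteq E(\bx):G\text{ is active and }\tau_1\text{-stable}\}.
\]

At the cost of a factor $e^{\eps n}$, fix $V$. For a graph $G$ on $V$ of maximum degree at most $D$, let $Y_G$ be the set of $\bx\in\Omega^n$ at which $V$ is $M$-sparse and $G$ is active and $\tau_1$-stable. It remains to prove
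\begin{equation}\label{eq:ub1}
\sum_G\vol Y_G\le(\rho n)^{dn}e^{n(\Lambda+O(\eps))}.
\end{equation}

\subsection{Second part: From active sets to a zonotope volume}

Choose $t$ large, and then $\eta>0$ small, in terms of all parameters fixed so far. Neither depends on $n$. Let $\mathcal X$ be the set of configurations within $\ell^\infty$-distance $t\eta$ of a configuration in $\Omega^n$ at which $V$ is $M$-sparse. Let $E'(\bx)$ be the set of pairs inside $V$ with $|F_e(\bx)|\le\eta$. We claim that
\begin{equation}\label{eq:ub2}
\vol Y_G\le e^{4\eps n}\int_{\mathcal X}\mathbf 1\{G\subseteq E'(\bx')\}\,w_G(\bx')\,d\bx'.
\end{equation}

Consider a cube $\mathcal W\subset\R^{dn}$ of side $t^2\eta$, and the concentric cube $\mathcal W^+$ of side $(t^2+2t)\eta$. Suppose that $Y=Y_G\cap\mathcal W$ contains a point $\bx_0$, and define $R,R^+,P,J$ at $\bx_0$ as in Lemma~\ref{lem:lin}. By~\eqref{eq:taylor},
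\[
F_G(Y)\subseteq\mathcal A:=RQ+[-a\rho,a\rho]^G,\qquad a=O(t^2\eta).
\]
For every $\bx'\in\mathcal W^+$, the set $G$ is $(\tau_1/2)$-stable at $\bx'$, and $\mathcal A\subseteq R_G(\bx')Q+[-a'\rho,a'\rho]^G$ with $a'=O(t^2\eta)$. Parts (ii) and (iii) of Lemma~\ref{lem:lin} yield
\begin{equation}\label{eq:ub3}
\vol Y\le e^{\eps n}J^{-1}\vol(\mathcal A)\vol(PY)\le e^{2\eps n}J^{-1}\vol(R_G(\bx')Q)\vol(PY).
\end{equation}

Next, we thicken $Y$ in the directions orthogonal to $\ker R$. Let
\[
\mathcal B=\{s\in\R^G:\|s\|_\infty\le(1-1/t)\eta,\ \|R^+s\|_\infty\le t\eta\}.
\]
The image of $[-\eta,\eta]^G$ under $R^+$ lies in the ball of radius $\eta\sqrt{dn}/\tau_1$. For large $t$, this ball is covered by $e^{\eps n/2}$ translates of $[-t\eta,t\eta]^{dn}$. The volume of the set of $s$ with $\|s\|_\infty\le(1-1/t)\eta$ that are mapped into a given translate is an even, log-concave function of the translation vector. It is therefore largest for the centered cube, and so $\vol\mathcal B\ge e^{-\eps n}(2\eta)^{|G|}$.

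The set $Y'=Y+R^+\mathcal B$ lies in $\mathcal W^+\cap\mathcal X$. Each of its fibers over $PY$ contains a translate of $R^+\mathcal B$, so that
\[
\vol Y'\ge J^{-1}\vol(\mathcal B)\vol(PY).
\]
For $\bx\in Y$ and $s\in\mathcal B$, every coordinate of $F_G(\bx+R^+s)$ differs from that of $s$ by $O(t^3\eta^2)+O(1/n)$, which is less than $\eta/t$. Thus $G\subseteq E'(\bx')$ for all $\bx'\in Y'$. Together with~\eqref{eq:ub3}, this gives $\vol Y\le e^{3\eps n}\int_{Y'}w_G$. Integrating over all translates of $\mathcal W$ costs a factor $(1+2/t)^{dn}\le e^{\eps n}$ and proves~\eqref{eq:ub2}.

Summing~\eqref{eq:ub2} over $G$ and using~\eqref{eq:zonvol}, we obtain
\begin{equation}\label{eq:ub4}
\sum_G\vol Y_G\le e^{4\eps n}(\rho n)^{dn}\vol\mathcal S,\qquad
\mathcal S=\{(\bx,\by):\bx\in\mathcal X,\ \by\in Z_{E'(\bx)}(\bx)\}.
\end{equation}

\subsection{Third part: From the volume to an entropy}

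A spherical shell of radius one and width $O(t\eta)$ is covered by $O((t\eta)^{1-d})$ cubes of side $t\eta$. For $\bx\in\mathcal X$, the graph $E'(\bx)$ therefore has maximum degree $O(Mt\eta n)$. In particular, the vectors $y_i$ are bounded on $\mathcal S$.

Partition $\R^{2d}$ into cells of side $\eta/t^2$ in the variable $x$ and side $\kappa$ in the variable $y$. The number of relevant cells does not depend on $n$. For $(\bx,\by)\in\mathcal S$, let $p$ be the average of the uniform densities on the cells containing the points $(x_i,y_i)$. Only polynomially many densities $p$ occur. The pairs that give a fixed $p$ have volume at most $e^{nh(p)}$, because $\prod_ip(x_i,y_i)=e^{-nh(p)}$ for each of them. Each $p$ belongs to $\mathcal P_{K+2}$. Hence~\eqref{eq:ub1} follows from~\eqref{eq:ub4} once we show that $\Delta(p)<3d\kappa$.

Fix $U$. Let the points $(X_i,Y_i)$ be independent and uniform in the cells of the points $(x_i,y_i)$, and put $u_i=U(X_i,Y_i)$. Since $\by\in Z_{E'(\bx)}(\bx)$,
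\[
\int\ip yU\,p\le d\kappa+\frac1n\sum_i\E\ip{y_i}{u_i}
\le2d\kappa+\frac1{4n^2}\sum_{\substack{i,j\in V\\ i\ne j}}k_\eta(x_i-x_j)\,\E|\ip{\omega_{ij}}{u_i-u_j}| .
\]
Let $\eta_1=(1+2\sqrt d/t^2)\eta$. If $k_\eta(x_i-x_j)>0$, then $k_{\eta_1}(X_i-X_j)=(1-O(t^{-2}))k_\eta(x_i-x_j)$, and the direction of $X_i-X_j$ is within $O(\eta)$ of $\omega_{ij}$. By the degree bound, the last term is at most
\[
\Phi_{\eta_1}(p_V,U)+O(M/t)+O(Mt\eta).
\]
Here $p_V\le p$ is the part of $p$ contributed by the indices in $V$, and
\[
\Phi_\eta(p,U)=\frac14\int k_\eta(x-x')\Big|\Big\langle\frac{x-x'}{|x-x'|},U(x,y)-U(x',y')\Big\rangle\Big|\,p(x,y)\,p(x',y')\,dx\,dy\,dx'\,dy'.
\]

The $x$-marginal of $p_V$ is at most $M'=M(3t^3)^d$, which does not depend on $\eta$. Rounding $U$ to a grid of mesh $b$ changes $\Phi_{\eta_1}(p_V,U)$ and $\Phi(p_V,U)$ by $O(bM')$. After rounding, $\Phi_{\eta_1}(p_V,U)$ is a finite sum, over pairs of grid points $u,u'$, of the bilinear forms associated with Lemma~\ref{lem:smooth} for $\chi(\omega)=|\ip\omega{u-u'}|$. These forms are evaluated at functions whose squared $L^2$-norm is at most $M'$. Consequently,
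\[
\Phi_{\eta_1}(p_V,U)\le\Phi(p_V,U)+\kappa/2\le\Phi(p,U)+\kappa/2
\]
for small $\eta$, uniformly in $U$ and $p_V$. For large $t$ and small $\eta$ we get $\Delta(p)\le(2d+1)\kappa<3d\kappa$. This completes the proof of~\eqref{eq:ubgoal}.

\section{Proof of the Lower Bound}\label{sec:lb}

\subsection{Architecture of the proof}

Fix $K\ge1$ and $\eps\in(0,1)$. Choose $\beta\in(0,\eps)$ small in terms of $K,\eps$, and then $\kappa$ small in terms of $K,\eps,\beta$. Let $p\in\mathcal P_K$ satisfy $\Delta(p)<\kappa^2$, and write $h=h(p)$. We will find $K'$ such that
\begin{equation}\label{eq:lbgoal}
\liminf_{N\to\infty}\frac1N\log\frac{u_N(K')}{N^{dN}}\ge(1-\beta)h-O(\eps).
\end{equation}
Taking the supremum over $p$, letting $\eps\to0$, and taking the supremum over $K$ then gives the lower bound in Theorem~\ref{thm:main}. Given $N$, we put $n=\lfloor(1-\beta)N\rfloor$ and proceed as follows.
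\begin{enumerate}
\item Sample $n$ points from $p$ to obtain a large zonotope volume.
\item Show that stable sets carry this volume.
\item Move the configurations so that these sets become active.
\item Deduce that many graphs are realized in a small cube.
\item Use the remaining vertices to distinguish different cubes.
\end{enumerate}

\subsection{Step 1: Sampling}

For a continuous symmetric function $s:\R^{2d}\times\R^{2d}\to[-\frac12,\frac12]$, let
\[
\mathcal T_s(x,y)=\int s\big((x,y),(x-\omega,y')\big)\,\omega\,p(x-\omega,y')\,d\sigma(\omega)\,dy'.
\]
Exchanging the two points gives
\begin{equation}\label{eq:sym}
\int\ip{\mathcal T_s}U\,p=\frac12\int s\,\ip\omega{U(x,y)-U(x-\omega,y')}\,p(x,y)\,p(x-\omega,y')\,d\sigma\,dx\,dy\,dy'.
\end{equation}
The supremum of this expression over $s$ is $\Phi(p,U)$. The functions $\mathcal T_s$ form a convex set, so the Hahn--Banach theorem gives $\Delta(p)=\inf_s\int\|y-\mathcal T_s\|_1\,p$. Fix $s$ for which this integral is less than $\kappa^2$.

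Draw $(x_i,y_i)$, $i\in[n]$, independently from $p$. From now on, $\eta=\delta/n$ for a large constant $\delta$. Let $y_i^*$ be the right-hand side of~\eqref{eq:zon} with $s_{ij}=s((x_i,y_i),(x_j,y_j))$. Given $(x_i,y_i)$, its variance is $O(1/\delta)$. Its conditional mean converges to $\mathcal T_s$ in $L^1(p)$, because $p$ is bounded, $s$ is continuous, and translations are continuous in $L^1$. Hence, for large $\delta$,
\[
\E\|\by-\by^*\|_1\le\tfrac32\kappa^2n.
\]

Let $E_0(\bx)$ be obtained from $T_\delta(\bx)$ by deleting all pairs at vertices of degree greater than $D$. The degrees have second moment $O(\delta^2)$, so $O(n\delta^2/D)$ pairs are deleted on average. For large $D$, the $\ell^1$-distance from $\by$ to the zonotope generated by $E_0(\bx)$ in~\eqref{eq:zon} thus has mean at most $2\kappa^2n$.

Let $b$ be a constant, to be chosen in Step~3. Let $\mathcal X$ be the set of configurations in the given cube of side $K$ for which $|T_b(\bx)|\le Bn$. Choose $B=B(b)$ so that $\mathcal X$ has probability at least $3/4$. With probability at least $1/3$, the following all hold: $\bx\in\mathcal X$, the above distance is at most $8\kappa^2n$, and $\prod_ip(x_i,y_i)\le e^{-n(h-\eps)}$. This event therefore has volume at least $e^{n(h-\eps)}/3$. For small $\kappa$, the $\ell^1$-ball of radius $8\kappa^2n$ is covered by $e^{\eps n}$ cubes of side $\kappa$. By~\eqref{eq:zonvol},
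\begin{equation}\label{eq:lb1}
\int_{\mathcal X}\sum_{G\subseteq E_0(\bx)}w_G(\bx)\,d\bx\ge(\rho n)^{dn}e^{n(h-3\eps)}.
\end{equation}

\subsection{Step 2: Restriction to stable sets}

The constants in this step do not depend on $b$. Note that $|E_0(\bx)|\le Dn$ and that $\rho/\eta$ is constant. Only sets with $|G|\le dn$ contribute to~\eqref{eq:lb1}. Enclosing $Q$ in a ball shows that $w_G$ is at most $C^n$ times the product of the singular values of $R_G$. The sets of $\tau_0$-corank greater than $\gamma_0n$ therefore contribute at most $C^n\tau_0^{\gamma_0n}$.

By Lemma~\ref{lem:lin}(i), each of the other sets $G$ contains a $\tau_1$-stable set $G'$ with $|G\setminus G'|\le4d\gamma_0n$, where $\tau_1=\gamma_0\tau_0/2$. Every coordinate of $R_GQ$ is at most $\sqrt d\,\rho$ in absolute value, so $w_G\le C^{|G\setminus G'|}w_{G'}$. Choose $\gamma_0$ so small that this factor, times the number of sets $G$ that lead to a given $G'$, is at most $e^{\eps n}$. Then choose $\tau_0$ so small that the sets of large corank contribute at most half of~\eqref{eq:lb1}. Let $Y_G$ be the set of $\bx\in\mathcal X$ at which $G\subseteq E_0(\bx)$ and $G$ is $\tau_1$-stable. We obtain
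\begin{equation}\label{eq:lb2}
\sum_G\int_{Y_G}w_G\ge(\rho n)^{dn}e^{n(h-O(\eps))}.
\end{equation}

\subsection{Step 3: Making the sets active}

Let $C_1$ be a sufficiently large constant, not depending on $b$. Let $\widetilde Y_G$ be the set of $\bx$ within Euclidean distance $C_1n^{-1/2}$ of $Y_G$ at which $G$ is active and $(\tau_1/2)$-stable. We claim that
\begin{equation}\label{eq:lb3}
\vol\widetilde Y_G\ge e^{-o(n)}\int_{Y_G}w_G .
\end{equation}

Let $\mathcal W$ be a Euclidean ball of radius $n^{-1/4}$, and let $\mathcal W^+$ be the concentric ball of radius $n^{-1/4}+C_1n^{-1/2}$. Suppose that $Y=Y_G\cap\mathcal W$ is nonempty, and define $R,P,J$ at one of its points. On $\mathcal W^+$ we have $\|R_G(\bx)-R\|=O(n^{-1/4})$. By Lemma~\ref{lem:lin}(ii), all the volumes $\vol(R_G(\bx)Q)$, $\bx\in\mathcal W^+$, agree up to a factor $e^{o(n)}$. Since $F_G(Y)\subseteq[-\eta,\eta]^G$, part (iii) gives
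\[
\int_Yw_G\le e^{o(n)}J^{-1}\vol(RQ)\vol(PY).
\]

Let $v=P\bx'$ with $\bx'\in Y$, and let $a\in\R^G$ satisfy $\|a\|_\infty\le\sqrt d\,\rho$. Then $|R^+(a-F_G(\bx'))|=O(n^{-1/2})$. Apply the contraction principle to the map $\Psi$ from the proof of Lemma~\ref{lem:lin}. It gives a point $\bx(a,v)$ within distance $C_1n^{-1/2}$ of $\bx'$ that satisfies $F_G(\bx(a,v))=a$ and $P\bx(a,v)=v$.

Put $\bz=\bx(0,v)$. If $a=R_G(\bz)q$ with $q\in Q$, and $\bx=\bx(a,v)$, then
\[
|F_G(\bx)-R_G(\bx)q|=|(R_G(\bz)-R_G(\bx))q|=O(\rho\,|\bx-\bz|)=O(n^{-3/2}).
\]
Thus $\bx\in\widetilde Y_G\cap\mathcal W^+$. Using Lemma~\ref{lem:lin}(iii) again,
\[
\vol(\widetilde Y_G\cap\mathcal W^+)\ge e^{-o(n)}J^{-1}\vol(RQ)\vol(PY).
\]
Since $\vol\mathcal W^+=e^{o(n)}\vol\mathcal W$, integration over the center of $\mathcal W$ proves~\eqref{eq:lb3}.

We must also limit the number of sets $G$ that arrive at the same $\bx$. For a large constant $b_0$, the ball of radius $C_1n^{-1/2}$ around $\bx$ is covered by $e^{\eps n}$ cubes of side $b_0/n$. Set $b=\delta+2\sqrt d\,b_0$. In each of these cubes that meets $\mathcal X$, fix a point $\bx''\in\mathcal X$. Every $G$ with $\bx\in\widetilde Y_G$ is contained in one of the sets $T_b(\bx'')$, and each of these has at most $Bn$ elements.

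Let $I(\bx)$ be the largest number of graphs that have maximum degree at most $D$, are active and $(\tau_1/2)$-stable at $\bx$, and lie in a common set of at most $Bn$ pairs. Let $\Omega$ be the concentric cube of side $K+1$. From~\eqref{eq:lb2} and~\eqref{eq:lb3} we get
\begin{equation}\label{eq:lb4}
\int_{\Omega^n}I(\bx)\,d\bx\ge(\rho n)^{dn}e^{n(h-O(\eps))},\qquad I(\bx)\le2^{Bn}.
\end{equation}

\subsection{Step 4: From active sets to graphs}

Apply Lemma~\ref{lem:typ} with $A$ so large that typical configurations carry half of the integral in~\eqref{eq:lb4}. Take $\gamma\le\beta$ so small that there are at most $e^{\eps n}$ possible sets $V$, and that a set of $Bn$ elements has at most $e^{\eps n}$ subsets of size at most $D\gamma n$. Write $D'$ for the degree bound in the lemma. Take $\gamma'$ so small that a set of $D'n$ elements has at most $e^{\eps n}$ subsets of size at most $2\gamma'n$.

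Let $\bx$ be typical. An active set lies in $T_L(\bx)$. Deleting the pairs that are not inside $V$ therefore produces at least $e^{-\eps n}I(\bx)$ different active, $(\tau_1/2)$-stable subsets $G$ of $E(\bx)$. Let $\mathcal F$ be the family of intersections with $E(\bx)$ of the graphs realized in $\bx+(1+\eps)Q$. Let $\mathcal F^+$ consist of the subsets of $E(\bx)$ within Hamming distance $2\gamma'n$ of $\mathcal F$. We show that $\mathcal F^+$ strongly shatters every such $G$.

For $e\in E(\bx)$, put $l_e(q)=F_e(\bx)+R_e(\bx)q$. On $2Q$, this differs from $F_e(\bx+q)$ by $O(n^{-2})$. Since $G$ is active and stable, there is $q_0$ within distance $O(n^{-5/4})$ of $Q$ with $l_e(q_0)=0$ for all $e\in G$. Let $P$ be the orthogonal projection onto $\ker R_G(\bx)$, and put
\[
q_1=q_0+\frac{Pg}{n\log n},
\]
where $g$ is a standard Gaussian vector. With probability $1-o(1)$, $q_1\in(1+\eps/2)Q$.

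Call $e\in E(\bx)\setminus G$ \emph{uncertain} if $|l_e(q_1)|\le n^{-5/4}$. A pair with $|R_e(\bx)P|\ge1/\log n$ is uncertain with probability $o(1)$. We may therefore fix $g$ so that $q_1\in(1+\eps/2)Q$ and only $o(n)$ such pairs are uncertain.

Let $H$ be the set of the other uncertain pairs. The matrix $R_{G\cup H}(\bx)$ is the sum of a matrix of rank $|G|$ and the matrix $R_{G\cup H}(\bx)P$, whose squared Frobenius norm is $o(n)$. So it has at most $|G|+o(n)$ singular values that are at least $\tau$. Property (d), applied with $\bz=\bx+q_1$, gives $|H|\le\gamma'n+o(n)$. Altogether, at most $2\gamma'n$ pairs are uncertain.

For $\varsigma\in\{\pm1\}^G$, consider $q=q_1+n^{-15/8}R_G(\bx)^+\varsigma$. Then $|q-q_1|=O(n^{-11/8})$, so $q\in(1+\eps)Q$. The vector $F_G(\bx+q)$ has the signs $\varsigma$, and every pair in $E(\bx)\setminus G$ that is not uncertain has the sign of $l_e(q_1)$. Hence $\mathcal F^+$ strongly shatters $G$, and
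\[
|\mathcal F|\ge e^{-\eps n}|\mathcal F^+|\ge e^{-2\eps n}I(\bx).
\]

Now fix the set $V$ that contributes most. Consider all pairs $(\bx,\Gamma)$, where $\bx$ is typical with this set $V$, and $\Gamma$ is a graph on $V$ induced by a configuration in $\bx+(1+\eps)Q$. Under the product of Lebesgue measure and counting measure, these pairs have total mass
\begin{equation}\label{eq:mass}
\mu\ge(\rho n)^{dn}e^{n(h-O(\eps))}.
\end{equation}
For each pair, choose such a configuration $\bz$. By (b), at most $D'n$ pairs inside $V$ satisfy $|F_e(\bz)|\le1/n$.

\subsection{Step 5: Distinguishing different cubes}

Let $\Omega'$ be the cube of side $K+4$ concentric with $\Omega$. Place the $m=N-|V|$ vertices in $[N]\setminus V$ at independent uniform points $a_1,\dots,a_m\in\Omega'$, and note that $\beta N\le m\le3\beta N$. For $y\in\Omega'$, let $\mathcal C_k(y)$ be the set of points of $\Omega'$ that have the same adjacencies to $a_1,\dots,a_k$ as $y$. Let $\ell_k(y)$ be its diameter. In this step, $C$ depends only on $d$ and $K$.

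\begin{lem}\label{lem:ruler}
For all $k\ge0$ and $y\in\Omega'$, we have $\E\,\ell_k(y)\le C/(k+1)$.
\end{lem}

The proof is given in Appendix~\ref{app:ruler}. By Markov's inequality, for each pair $(\bx,\Gamma)$ the following all hold with probability at least $1/2$:
\[
\sum_{i\in V}\ell_m(z_i)\le\frac{C|V|}m,\qquad\sum_{k=1}^mk\,\ell_{k-1}(a_k)\le Cm,
\]
and at most $CN$ distances that involve a point $a_k$ are within $1/N$ of one. Call such an outcome \emph{good}. In a good outcome, the points $z_i$, $i\in V$, and $a_k$ form a $K'$-nondegenerate configuration, where $K'=\max\{K+4,D'+C\}$. Moreover, $C/m\le\eps\rho$ by the choice of $\kappa$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\prod_{i\in V}\big((1+\eps)\rho+\ell_m(z_i)\big)\le\big((1+2\eps)\rho\big)^{|V|},\qquad
\prod_{k=1}^m\ell_{k-1}(a_k)\le\frac{C^m}{m!}.
\end{equation}

We bound the mass of the good outcomes that realize a fixed graph on $[N]$. Let $\mathcal E$ be the event that $a_1,\dots,a_m$ induce the prescribed graph. Integrating over $a_m,\dots,a_1$ in turn shows that
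\[
\E\Big[\mathbf 1_{\mathcal E}\prod_{k=1}^m\frac{\vol\Omega'}{\vol\mathcal C_{k-1}(a_k)}\Big]\le1 .
\]
So the probability that $\mathcal E$ and the second inequality in~\eqref{eq:amgm} both hold is at most $(C^m/m!)^d$. Given the points $a_k$, the graph determines $\Gamma$ and all the sets $\mathcal C_m(z_i)$. By the first inequality, $\bx$ is then confined to a set of volume at most $((1+2\eps)\rho)^{d|V|}(K+1)^{d\gamma n}$.

The good outcomes have total mass at least $\mu/2$. Dividing, and using~\eqref{eq:mass} and $\rho n\ge1$, we obtain
\[
u_N(K')\ge e^{nh-O(\eps)N}\,n^{d|V|}\,(m/C)^{dm}\,(K+1)^{-d\beta N}.
\]
For small $\beta$, the product of the last three factors is at least $N^{dN}e^{-\eps N}$. This proves~\eqref{eq:lbgoal} and completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and Future Work}

We showed that the number of unit ball graphs with a nondegenerate realization has a growth constant in every dimension $d\ge2$, and that this constant solves an entropy maximization problem. For the number of all unit disk graphs, the undetermined base of the exponential factor is now confined to $(0.3,1]$.

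The unrestricted conjecture~\eqref{eq:conj} is the main open question. Inside small clusters the spheres are almost flat, so the smoothing provided by Lemma~\ref{lem:smooth} is lost, and a substitute for Lemma~\ref{lem:typ} is needed. It would also be of interest to identify the optimal density in~\eqref{eq:alpha}, and to treat disks of varying radii, for which a growth constant is conjectured in~\cite{mm} as well.

\appendices

\section{Proof of Lemma~\ref{lem:typ}}\label{app:typ}

Let the points $x_i$ be independent and uniform in $\Omega$. Volumes and probabilities differ by the factor $(\vol\Omega)^n$. It thus suffices to show that each exceptional event has probability at most $e^{-A'n}$, for any prescribed $A'$. Until further notice, neighbors and degrees refer to $T_L(\bx)$.

\emph{Properties (a)--(c).} Given the points of a set $S$, the numbers of neighbors in $S$ of the other vertices are independent, and each has mean at most $CL|S|/n$. So the probability that some set of at most $\theta n$ vertices has more than $\gamma n/2$ outside neighbors is at most $4^n(CL\theta)^{\gamma n/2}$. Fix $\theta\le\gamma/2$ so that this is small enough.

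Suppose that more than $\theta n/2$ vertices have degree greater than $D$. A random bipartition shows that there is a set $S$ of at least $\theta n/8$ vertices, each of which has at least $D/2$ neighbors outside $S$. Conditioning on the points outside $S$ bounds the probability of this event by $2^n(CL/D)^{\theta n/8}$. Fix $D$ so that this is small enough.

Tile $\R^d$ by cubes of side $n^{-1/(2d)}$, of which $O(\sqrt n)$ meet $\Omega$. Call a tile heavy if it contains more than $M_0\sqrt n$ points. The heavy tiles have total volume at most $1/M_0$. The probability that they contain more than $\theta n/2$ points is therefore at most $2^{n+O(\sqrt n)}M_0^{-\theta n/2}$. Fix $M_0$ so that this is small enough.

Let $V$ consist of the vertices of degree at most $D$ that do not lie in heavy tiles. Let $W$ consist of the other vertices and their neighbors. Outside the three exceptional events, $|W|\le\gamma n$, and (a)--(c) hold with $M=3^dM_0$.

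\emph{A tail bound.} Let $\Omega_1$ be a cube that contains a neighborhood of $\Omega$. For $\zeta\in(0,1)$, let $\mathcal E(g,\zeta)\subseteq\Omega_1^n$ be the set of configurations for which $T_\zeta$ contains a graph with at least $g$ edges and maximum degree at most $D$ on some $2M$-sparse vertex set. We claim that, for large $n$,
\begin{equation}\label{eq:tail}
\vol\mathcal E(g,\zeta)\le C^n\zeta^g\qquad\text{for all }g\ge0,
\end{equation}
where $C$ does not depend on $\zeta$. The point is that this also holds for $g>dn$.

We may assume $g\le Dn$. At the cost of a factor $2^n$, fix the vertex set to be $[n']$, and reveal independent uniform points $x_1,\dots,x_{n'}\in\Omega_1$ in order. Let $S_k^i$ be the set of $y\in\Omega_1$ for which $||y-x_j|-1|\le\zeta/n$ for at least $k$ indices $j\le i$. For $1\le k\le D$,
\[
\vol S_k^i-\vol S_k^{i-1}\le\frac{2\zeta}n\big(k_{\zeta/n}*\mathbf 1_{S_{k-1}^{i-1}}\big)(x_i)
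\le\frac{2\zeta}n\Big[\big(k_\eta*\mathbf 1_{S_{k-1}^{n'}}\big)(x_i)+\xi_{k,i}\Big],
\]
where $\eta>0$ is a small constant and
\[
\xi_{k,i}=\big|\big((k_{\zeta/n}-k_\eta)*\mathbf 1_{S_{k-1}^{i-1}}\big)(x_i)\big| .
\]

The variables $\xi_{k,i}$ are bounded by a constant $C_0$ that depends only on $d$. The set $S_{k-1}^{i-1}$ is determined by the earlier points. By Lemma~\ref{lem:smooth} and the Cauchy--Schwarz inequality, the conditional mean of $\xi_{k,i}$ given these points is at most a number $\nu$ that can be made arbitrarily small by taking $\eta$ small and $n$ large. Therefore, for $\lambda>0$,
\[
\Pr\Big[\sum_i\xi_{k,i}>\zeta^Dn\Big]\le\Big(e^{-\lambda\zeta^D}\big(1+\nu\lambda e^{\lambda C_0}\big)\Big)^n .
\]
Choosing $\lambda$ large and then $\nu$ small makes this at most $\zeta^{Dn}$.

If $[n']$ is $2M$-sparse, then $\sum_ik_\eta(y-x_i)\le CMn$ for every $y$. Outside an event of probability $D\zeta^{Dn}$, sparsity thus implies
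\[
\vol S_k^{n'}\le CM\zeta\vol S_{k-1}^{n'}+2\zeta^{D+1},\qquad1\le k\le D.
\]
By induction, $\vol S_k^{n'}\le C_2\zeta^k$ for $0\le k\le D$, with $C_2$ independent of $\zeta$.

Let $b_i$ be the minimum of $D$ and the number of pairs $\{j,i\}\in T_\zeta$ with $j<i$. As long as $\vol S_k^{i-1}\le C_2\zeta^k$ for all $k\le D$, the conditional expectation of $\zeta^{-b_i}$ is at most $(D+1)C_2$. Stop the process when this condition first fails. Since the graph in the definition of $\mathcal E(g,\zeta)$ forces $\sum_ib_i\ge g$, Markov's inequality bounds the probability in question by $((D+1)C_2)^n\zeta^g+D\zeta^{Dn}$. This proves~\eqref{eq:tail}.

\emph{Property (d).} For $0\le r\le dn$, let $X_r$ be the set of configurations at which (a)--(c) hold, while (d) fails for some $G$ and $\bz$ such that $R=R_G(\bx)$ has exactly $r$ singular values that are at least $\tau$. In particular, $|G|>r+\gamma'n$. The constants below do not depend on $\tau\in(0,1)$.

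Write $R=R'+R''$, where $R'$ has rank $r$ and $\|R''\|\le\tau$. The set $R'[0,1]^{dn}$ lies in an $r$-dimensional ball of radius $\sqrt{2Ddn}$. It is therefore covered by $(C/\tau)^r$ balls of radius $\tau\sqrt n$. Take the ball whose preimage in $[0,1]^{dn}$ is largest, and subtract one point of that preimage. This gives a set of vectors $u\in[-1,1]^{dn}$, of volume at least $(\tau/C)^r$, for which $|Ru|\le3\tau\sqrt{dn}$.

For each such $u$, all but $\gamma'n/2$ coordinates of $Ru$ are at most $3\tau\sqrt{2d/\gamma'}$ in absolute value. Put $\zeta=(3\sqrt{2d/\gamma'}+2)\tau$. By~\eqref{eq:taylor}, at least $r+\gamma'n/2$ pairs of $G$ belong to $T_\zeta(\bz+u/n)$. The set $V$ is $2M$-sparse at $\bz+u/n$, so this configuration belongs to $\mathcal E(r+\gamma'n/2,\zeta)$. It also lies within $\ell^\infty$-distance $(L+1)/n$ of $\bx$. Fubini's theorem and~\eqref{eq:tail} give
\[
\vol(X_r)\,(\tau/C)^r\le(2L+2)^{dn}\,C^n\zeta^{\,r+\gamma'n/2}.
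\]
Hence $\vol X_r\le C^n\tau^{\gamma'n/2}$. Summing over $r$ and choosing $\tau$ small completes the proof.

\section{Proof of Lemma~\ref{lem:ruler}}\label{app:ruler}

Say that $a$ separates $y$ and $y'$ if it is adjacent to exactly one of them. We first show that the points of $\Omega'$ that separate $y,y'\in\Omega'$ have volume at least $c|v|$, where $v=y'-y$.

There is an orthant $\mathcal O$ of unit vectors $\omega$ such that $y+r\omega\in\Omega'$ for $0\le r\le2$. Put $\psi(\omega)=|\omega-v|^2-1=|v|^2-2\ip\omega v$. For $|r-1|<c|\psi(\omega)|$, the number $|r\omega-v|^2-1$ has the sign of $\psi(\omega)$. So $y+r\omega$ separates $y$ and $y'$ for all such $r$ on one side of $r=1$. The functions $1,\omega_1,\dots,\omega_d$ are linearly independent on $\mathcal O$, and therefore $\int_{\mathcal O}|\psi|\,d\sigma\ge c|v|$. This proves the claim.

Now cover $\{y'\in\Omega':s\le|y'-y|\le2s\}$ by $O(1)$ balls of radius $c's$ with centers in this set. Moving $y'$ within one of these balls affects its adjacency only to a set of points of volume $O(c's)$. For small $c'$, each $a_j$ thus separates $y$ from the whole of a given ball with probability at least $cs$. The probability that $\mathcal C_k(y)$ contains a point at distance between $s$ and $2s$ from $y$ is at most $Ce^{-cks}$. Summing over dyadic $s$ gives the lemma for $k\ge1$, and the case $k=0$ is trivial.

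\section{Proof of Theorem~\ref{thm:bounds}}\label{app:bounds}

\emph{Lower bound on $\alpha_d$.} Let $X$ and $Z$ be independent and uniform on the unit ball, with density $f$. Let $p$ be the density of $(X,Y)$, where
\[
Y=\tfrac12\Sigma(X)Z,\qquad\Sigma(x)=\int\omega\omega^{\mathsf T}f(x-\omega)\,d\sigma(\omega).
\]
The directions $\omega$ with $f(x-\omega)>0$ contain a cap of angular radius $\pi/3$. So $\Sigma$ is uniformly positive definite on the ball, and $p\in\mathcal P_2$.

The variable $t=\ip Z\omega$ has a symmetric unimodal density on $[-1,1]$, and is therefore dominated in convex order by the uniform distribution on $[-1,1]$. By Strassen's theorem~\cite{strassen}, it can be coupled with a uniform variable $u$ so that $\E[u\mid t]=t$. For an independent copy $(t',u')$, put
\[
s(t,t')=\tfrac12\E[\operatorname{sign}(u+u')\mid t,t'].
\]
This function is symmetric, and its average over $t'$ is $t/2$. Use it in the definition of $\mathcal T_s$, with $t=\ip Z\omega$ at the first point and $t'=\ip{Z'}{-\omega}$ at the second. Then $\mathcal T_s(x,y)=y$. The identity~\eqref{eq:sym} also holds for measurable $s$, and its right-hand side is at most $\Phi(p,U)$. Hence $\Delta(p)=0$, and $\log\alpha_d\ge h(p)>-\infty$.

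For $d=2$, the matrix $\Sigma(x)$ has eigenvalues $(\theta\pm\sin\theta)/(2\pi)$, where $\theta=2\arccos(|x|/2)$. Therefore
\[
h(p)=\E\log\frac{\theta^2-\sin^2\theta}{16}.
\]
The numerator decreases with $|x|$, and $|X|^2$ is uniform on $[0,1]$. At $|x|^2=\frac14,\frac12,\frac34,1$, the numerator exceeds $6.71$, $5.41$, $4.43$, and $3.63$, respectively. The geometric mean of these numbers exceeds $4.9$, so $\alpha_2>4.9/16>0.3$.

\emph{Upper bound on $u_n$.} We bound real regions by complex critical points, following the method of~\cite{chks}. We use Huh's theorem~\cite{huh}: if $\mathcal U$ is a smooth irreducible closed subvariety of a complex torus, then a product of powers of the coordinates, with generic exponents, has exactly $(-1)^{\dim\mathcal U}\chi(\mathcal U)$ critical points on $\mathcal U$. Here $\chi$ is the Euler characteristic.

For each graph, fix a realization in which no distance equals one. Such a realization is obtained by shrinking any realization slightly. Map $\R^d$ to the sphere $S^d\subset\R^{d+1}$ by stereographic projection. The functions $1$, $x$, and $|x|^2$, divided by $1+|x|^2$, become affine. So $|x_i-x_j|^2-1$ has the sign of a bi-affine form on $S^d\times S^d$.

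Perturb each of these forms generically, without changing its signs at the finitely many chosen realizations. Add $d+1$ generic real affine functions on each factor. Let $\mathcal U$ be the complement of the zero sets of all these functions in the complexification of $(S^d)^n$. The functions embed $\mathcal U$ as a smooth closed subvariety of a torus.

Different graphs lie in different components of the real locus of $\mathcal U$. Each component contains a maximum of a product of generic positive powers of the absolute values of the functions, and such a maximum is a critical point. Thus $u_n\le|\chi(\mathcal U)|$.

Compactify $\mathcal U$ in the product of $n$ smooth projective quadrics, with hyperplane classes $z_1,\dots,z_n$. By Bertini's theorem, the boundary has simple normal crossings. It consists of $d+2$ divisors of class $z_i$ for each $i$, and one divisor of class $z_i+z_j$ for each pair. A quadric has degree two and total Chern class $(1+z)^{d+2}/(1+2z)$. The logarithmic Gauss--Bonnet formula (see~\cite{huh}) then gives
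\[
|\chi(\mathcal U)|=2^n\,[z_1^d\cdots z_n^d]\ \prod_i\frac1{1-2z_i}\ \prod_{i<j}\frac1{1-z_i-z_j},
\]
where the brackets denote coefficient extraction. The series equals $\mathcal G(z)\prod_i(1-z_i)^{-(n-1)}$, where
\[
\mathcal G(z)=\prod_i\frac1{1-2z_i}\ \prod_{i<j}\Big(1-\frac{z_iz_j}{(1-z_i)(1-z_j)}\Big)^{-1}
\]
has nonnegative coefficients. For $0\le k\le d$, the coefficient of $z^{d-k}$ in $(1-z)^{-(n-1)}$ is at most $(d/n)^k(n+d)^d/d!$. Consequently,
\[
u_n\le\Big(\frac{2(n+d)^d}{d!}\Big)^n\,\mathcal G\Big(\frac dn,\dots,\frac dn\Big)=O\big((2/d!)^nn^{dn}\big),
\]
since $\mathcal G(d/n,\dots,d/n)$ and $(1+d/n)^{dn}$ are bounded for large $n$.

\begin{thebibliography}{99}
\bibitem{hanlon} P.~Hanlon, ``Counting interval graphs,'' \emph{Trans. Amer. Math. Soc.}, vol.~272, pp.~383--426, 1982.
\bibitem{mm-int} C.~McDiarmid and T.~M\"uller, ``Integer realizations of disk and segment graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~103, pp.~114--143, 2013.
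\bibitem{warren} H.~E. Warren, ``Lower bounds for approximation by nonlinear manifolds,'' \emph{Trans. Amer. Math. Soc.}, vol.~133, pp.~167--178, 1968.
\bibitem{mm} C.~McDiarmid and T.~M\"uller, ``The number of disk graphs,'' \emph{European J. Combin.}, vol.~35, pp.~413--431, 2014.
\bibitem{sauermann} L.~Sauermann, ``On the speed of algebraically defined graph classes,'' \emph{Adv. Math.}, vol.~380, Art.~107593, 2021.
\bibitem{matheron} G.~Matheron, \emph{Random Sets and Integral Geometry}. Wiley, 1975.
\bibitem{sw} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}. Springer, 2008.
\bibitem{cd} S.~Chatterjee and A.~Dembo, ``Nonlinear large deviations,'' \emph{Adv. Math.}, vol.~299, pp.~396--450, 2016.
\bibitem{matousek} J.~Matou\v{s}ek, \emph{Lectures on Discrete Geometry}. Springer, 2002.
\bibitem{pajor} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, 1985.
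\bibitem{br} B.~Bollob\'as and A.~J. Radcliffe, ``Defect Sauer results,'' \emph{J. Combin. Theory Ser. A}, vol.~72, pp.~189--208, 1995.
\bibitem{shephard} G.~C. Shephard, ``Combinatorial properties of associated zonotopes,'' \emph{Canad. J. Math.}, vol.~26, pp.~302--321, 1974.
\bibitem{ss} D.~A. Spielman and N.~Srivastava, ``An elementary proof of the restricted invertibility theorem,'' \emph{Israel J. Math.}, vol.~190, pp.~83--91, 2012.
\bibitem{stein} E.~M. Stein, \emph{Harmonic Analysis}. Princeton Univ. Press, 1993.
\bibitem{strassen} V.~Strassen, ``The existence of probability measures with given marginals,'' \emph{Ann. Math. Statist.}, vol.~36, pp.~423--439, 1965.
\bibitem{chks} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels, ``The maximum likelihood degree,'' \emph{Amer. J. Math.}, vol.~128, pp.~671--697, 2006.
\bibitem{huh} J.~Huh, ``The maximum likelihood degree of a very affine variety,'' \emph{Compos. Math.}, vol.~149, pp.~1245--1266, 2013.
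\end{thebibliography}
\end{document}
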